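\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\no}{\varnothing}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}

\title{Selling Financial Information without Normal Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can an analyst earn by selling information to traders whose orders reveal it through the price? In the classical answer of Admati and Pfleiderer (1986), she may add only normal noise to what she knows, and she earns less than half of what a monopolist insider would earn by trading. We keep their market and let her sell arbitrary signals. Normal signals are then never optimal, whatever the risk aversion of traders and the variances of payoff and supply. As the market becomes large, optimal revenue converges to the entire profit of Kyle's insider, twice the revenue from normal signals. The seller approaches this limit with buy, hold, and sell recommendations that are, on rare occasions, disastrously wrong. As the market becomes thin, the ratio of optimal to normal revenue again converges to two, and a binary recommendation suffices. In between, the ratio is bounded by a universal constant. Our upper bounds cover every information structure and every rational expectations equilibrium. Our lower bounds come from exact equilibria with downward-sloping demand and a single fee.
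\end{abstract}

\section{Introduction}

Suppose that the payoff of a stock has a standard deviation of two dollars, and that the orders of liquidity traders have a standard deviation of one million shares. An insider who knows the payoff and trades on his own account, as in \citet{kyle}, expects to earn one million dollars. He trades cautiously, so that the price reveals only half of the variance of the payoff.

Now give the same knowledge to an analyst who does not trade but sells reports to many risk-averse investors. Their orders move the price, and an investor who does not subscribe can read the price for free. \citet{ap86} showed that the analyst should protect herself by adding noise to her reports, drawn independently for each subscriber. With the best normal noise, the price again reveals half of the variance. Yet the analyst collects less than half a million dollars, however many investors subscribe.

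Is the missing half a cost of selling information, or only a cost of normal noise? Normality makes the equilibrium linear, but nothing in the economics requires it. To our knowledge, it has not been known whether normal signals are optimal in this market, or even whether the revenue from arbitrary signals is bounded. We answer both questions, and we determine optimal revenue to first order in large and in thin markets.

The market is described by one number, $\kappa=\rho\sigma_\theta\sigma_z$, the product of absolute risk aversion and the standard deviations of the payoff and of per capita supply. A small $\kappa$ describes a \emph{large} market, in which many traders share the supply risk, and a large $\kappa$ describes a \emph{thin} one. Measured per trader and in units of $1/\rho$, the best revenue from normal signals is $\Pi^N(\kappa)=\frac12\log(1+\kappa/2)$. Let $\Pi^*(\kappa)$ be the supremum of revenue over all signals. We prove that
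\[
\Pi^*(\kappa)>\Pi^N(\kappa)\ \text{ for every }\kappa>0,
\qquad
\lim_{\kappa\to0}\frac{\Pi^*(\kappa)}{\Pi^N(\kappa)}
=\lim_{\kappa\to\infty}\frac{\Pi^*(\kappa)}{\Pi^N(\kappa)}=2 .
\]
In the example, the analyst can collect almost the full million dollars if there are enough investors.

The reason is that a subscriber chooses his own position, and only risk stops him from enlarging it. With a weak normal signal, he enlarges it until the cost of bearing risk consumes half of his expected profit. The seller would like his risk to be large at the margin and small in total. A rare false recommendation to buy before a crash, or to sell before a boom, does exactly this. It holds positions down, and with them the leakage into the price, at almost no cost in expected utility.

We do not obtain a formula for $\Pi^*(\kappa)$ at intermediate values of $\kappa$. There we show that it lies strictly above $\Pi^N(\kappa)$ and below a constant multiple of it.

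\paragraph{Technical Contributions.} With arbitrary signals, the price need not be linear or continuous, and it is not known in advance to have any moments. Our upper bounds therefore use only market clearing and the optimality of demands. Comparing each trader's demand with a fixed position shows that extreme prices are rare when supply is moderate. H\"older's inequality then shows that, in a large market, whatever subscribers gain beyond the insider's profit is also available to a nonsubscriber who trades against the price.

For the lower bound, the difficulty is that the price must not expose the false recommendations. We let the seller draw the average recommendation at random, so that a crash produces the same aggregate demand as an ordinary state. When payoffs are rounded to a grid and the price is a hyperbolic tangent of the order flow, the requirement that a recommendation be followed at \emph{every} price becomes a polynomial identity. We solve the resulting linear equations with positive probabilities.

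\paragraph{Related Literature.} The closest work is \citet{ap86}, whose market builds on \citet{gs} and \citet{hellwig}. The model and the benchmark of personalized normal noise are theirs. Later papers study sales through a fund \citep{ap90}, long-lived information \citep{cespa}, strategic traders \citep{gsang}, and large markets \citep{gu}; \citet{bb} and \citet{bo} survey the field. \citet{bkp} point out the restriction to normal noise in \citet{ap86}. They and \citet{bbs} allow arbitrary experiments, but with a single buyer and no market. \citet{ks} allow arbitrary experiments when information leaks through the actions of earlier buyers, and find that noise does not help the seller there.

We borrow four ideas. Treating signals as recommendations that must be obeyed follows \citet{myerson} and \citet{bm}. The observation that exponential families make demands additively separable, which underlies Lemma~\ref{lem:exp}, is due to \citet{bd}. Using a remote tail of the normal distribution to provide incentives at negligible cost goes back to the work of \citet{mirrlees} on moral hazard. Our seller has no contingent transfers, so the penalty must come from the trader's own position and must remain hidden from the price. Finally, the completion of the square in our upper bound is the normal case of the duality for the insider's problem in \citet{rv} and \citet{kx}.

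\paragraph{Roadmap.} Section~\ref{sec:model} sets up the market. Section~\ref{sec:normal} shows that normal signals are never optimal. Section~\ref{sec:general} finds optimal revenue in large and thin markets, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Model}\label{sec:model}

We describe the market in Section~\ref{sec:primitives}, the fee a trader will pay in Section~\ref{sec:value}, and the seller's problem in Section~\ref{sec:problem}. Appendix~\ref{app:model} contains the proofs.

\subsection{Primitives}\label{sec:primitives}

Traders $i\in[0,1]$ have constant absolute risk aversion $\rho$. They trade a safe asset with zero return and a risky asset with normal payoff $\theta$. The per capita supply $z$ of the risky asset is normal with mean zero and independent of $\theta$. We subtract the mean payoff from payoffs and prices, and we measure money in units of $1/\rho$ and positions in units of $1/(\rho\sigma_\theta)$. Utility of wealth $W$ is then $-e^{-W}$, and
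\[
\theta\sim N(0,1),\qquad z=\kappa\zeta,\qquad \zeta\sim N(0,1),\qquad \kappa=\rho\sigma_\theta\sigma_z .
\]
We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

\paragraph{Policies and Timing.} The seller (she) commits to a \emph{policy}. It specifies a random element $\omega$, which consists of $\theta$ and any further randomization and is independent of $z$, and for each trader (he) the distribution of a signal $s_i$ given $\omega$. All spaces are standard Borel, and all objects are jointly measurable in $i$ and their other arguments. Events unfold as follows.
\begin{enumerate}
\item[(i)] The seller announces the policy and a fee for each trader, who accepts or declines.
\item[(ii)] The variables $\omega$ and $z$ are drawn. Given these, the signals are drawn independently from their distributions given $\omega$. Each buyer sees his own signal.
\item[(iii)] Traders submit demand schedules, and the market clears at a price $p$.
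\end{enumerate}
Common noise can be included in $\omega$, and excluding a trader amounts to giving him a constant signal. We write $r=\theta-p$ for the excess return.

\begin{definition}[Equilibrium]
An \emph{equilibrium} of a policy consists of a real price $p=p(\omega,z)$ and real demands $x_i=x_i(s_i,p)$ such that each $x_i$ minimizes $\E e^{-x(s_i,p)r}$ over all measurable functions $x$, and, almost surely, $\int_0^1\E[|x_i|\mid\omega,z]\,di<\infty$ and
\begin{equation}\label{eq:MC}\tag{MC}
\int_0^1\bar x_i\,di=z,\qquad\text{where }\bar x_i:=\E[x_i\mid\omega,z].
\end{equation}
It is \emph{regular} if $p(\omega,\cdot)$ is continuous and strictly decreasing for every $\omega$.
\end{definition}

Condition \eqref{eq:MC} adopts the usual convention that idiosyncratic noise averages out. Markets of this kind can have discontinuous equilibria \citep{pv}. Our upper bounds allow for them, while every equilibrium we construct is regular.

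\subsection{Value of Signals}\label{sec:value}

A trader who declines his signal does not affect the price and can still condition on it. Let
\[
U_i:=\E e^{-x_ir}\qquad\text{and}\qquad U_\no:=\inf_{x(\cdot)}\E e^{-x(p)r}
\]
be the expected disutilities, before fees, with and without the signal. Then $0<U_i\le U_\no\le1$, and the largest fee that trader $i$ accepts is $\log(U_\no/U_i)$.

\subsection{Seller's Problem}\label{sec:problem}

The revenue from a policy and an equilibrium is
\[
\Pi:=\int_0^1\log\frac{U_\no}{U_i}\,di ,
\]
and $\Pi^*(\kappa)$ is its supremum over all policies and all their equilibria.

\paragraph{Recommendations.} Our constructions treat all traders alike, so they involve a single fee. In a \emph{recommendation policy}, a signal consists of a \emph{label} $\ell$, which is a function of $\omega$, and a real \emph{recommendation} $s$, which has a finite mean and the same distribution for all traders given $\omega$. Define the \emph{order flow}
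\[
w:=\E[s\mid\omega]/\kappa-\zeta .
\]
A trader is meant to hold $s-\kappa w$, his recommendation plus an equal share of the remaining supply.

\begin{lemma}[Obedience]\label{lem:obedience}
Fix a recommendation policy, and let $p=P_\ell(w)$, where each $P_\ell$ is continuous and strictly increasing. If
\begin{equation}\label{eq:OB}\tag{OB}
\E\bigl[r\,e^{-(s-\kappa w)r}\mid \ell,s,w\bigr]=0\quad\text{almost surely},
\end{equation}
then $p$ and the demands $s-\kappa P_\ell^{-1}(p)$ form a regular equilibrium.
\end{lemma}

One family of policies satisfies \eqref{eq:OB} without a label.

\begin{lemma}[Exponential Recommendations]\label{lem:exp}
Let $\nu$ be a nonzero measure on $\R$ such that $e^{\Lambda(\theta)}:=\int e^{s\theta}\nu(ds)$ is finite for all $\theta$. Let $s$ have distribution $e^{s\theta-\Lambda(\theta)}\nu(ds)$ given $\theta$, so that $(\theta,w)$ has density $f(\theta,w)=\phi(\theta)\phi(w-\Lambda'(\theta)/\kappa)$. Define
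\[
Z(w):=\int f(\theta,w)e^{\kappa w\theta-\Lambda(\theta)}d\theta,
\qquad q_w(\theta):=\frac{f(\theta,w)e^{\kappa w\theta-\Lambda(\theta)}}{Z(w)},
\]
and let $P(w)$ be the mean of $q_w$. Then $P$ is strictly increasing, and $p=P(w)$ is the price in a regular equilibrium. In it, $U_i=\int A(w)\,dw$ and $U_\no=\int A_\no(w)\,dw$, where
\[
A(w)=Z(w)e^{\Lambda(P(w))-\kappa wP(w)},\qquad
A_\no(w)=\min_x\int f(\theta,w)e^{-x(\theta-P(w))}d\theta .
\]
Moreover, $A(w)\le A_\no(w)\le\int f(\theta,w)\,d\theta$.
\end{lemma}

\section{Normal Signals}\label{sec:normal}

Section~\ref{sec:benchmark} recalls the best normal policy, and Section~\ref{sec:improve} improves on it. Appendix~\ref{app:normal} contains the proofs.

\subsection{The Benchmark}\label{sec:benchmark}

Call a policy and its equilibrium \emph{normal} if each $(\omega,s_i)$ is a finite-dimensional normal vector and the price is affine in $(\omega,z)$. The following is the benchmark of \citet{ap86} in our notation. We include a short proof that covers correlated noise.

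\begin{proposition}[Normal Benchmark]\label{prop:normal}
The largest revenue from a normal policy and equilibrium is
\[
\Pi^N(\kappa)=\tfrac12\log(1+\kappa/2).
\]
It is attained by recommendations $s\sim N(\kappa\theta,\kappa)$, that is, by $\Lambda(\theta)=\kappa\theta^2/2$ in Lemma~\ref{lem:exp}.
\end{proposition}

\subsection{Improving on the Benchmark}\label{sec:improve}

\begin{theorem}[Normal Signals Are Never Optimal]\label{thm:never}
For every $\kappa>0$, some recommendation policy has a regular equilibrium with revenue strictly greater than $\Pi^N(\kappa)$.
\end{theorem}

In Lemma~\ref{lem:exp}, $\Lambda''(\theta)$ is the Fisher information of the signal at $\theta$. A normal signal is equally precise at all payoffs, and the proof lets this precision oscillate. Most effects of a rapid oscillation are averaged out by the uncertainty about $\theta$ that remains given the price. One is not, because $A(w)$ depends on $\Lambda$ evaluated at the price itself. That effect dominates, and the seller can choose its sign.

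\section{Arbitrary Signals}\label{sec:general}

Section~\ref{sec:gains} bounds what traders can gain in any equilibrium. Section~\ref{sec:optimal} finds optimal revenue in the two limits. Appendix~\ref{app:general} contains the proofs.

\subsection{Gains from Trading}\label{sec:gains}

Let $S:=-\int_0^1\log U_i\,di$ be the average certainty equivalent of traders before fees, so that
\[
\Pi=S+\log U_\no\le S .
\]
Let $\overline S(\kappa)$ be the supremum of $S$ over all policies and equilibria.

\begin{lemma}[Bounds on Gains]\label{lem:gains}
Every equilibrium satisfies $\E e^{-zr}\le e^{-S}$. Moreover:
\begin{enumerate}
\item[(i)] $\overline S$ is bounded on $(0,\kappa_0]$ for every $\kappa_0>0$;
\item[(ii)] $\overline S(\kappa)\to0$ as $\kappa\to0$;
\item[(iii)] $\overline S(\kappa)\le\log\kappa+\frac12\log\log\kappa+O(1)$ as $\kappa\to\infty$.
\end{enumerate}
\end{lemma}

The first claim says that traders do no better on average than if each held exactly the per capita supply. The remaining claims hold because such a trader gains little when supply is near zero, unless the price is extreme. But at an extreme price, traders would want large positions and the market would not clear.

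\subsection{Optimal Revenue}\label{sec:optimal}

\subsubsection{Large Markets}

Suppose a mass $M$ of traders faces a total supply with standard deviation $\sigma_Z$. Then $\kappa=\rho\sigma_\theta\sigma_Z/M$, and total revenue in dollars is $M\Pi/\rho=\sigma_\theta\sigma_Z\,\Pi/\kappa$. The insider in the one-period model of \citet{kyle} earns $\sigma_\theta\sigma_Z/2$, and in our units his equilibrium price is $(\theta-\zeta)/2$. By Proposition~\ref{prop:normal}, normal signals earn less than $\sigma_\theta\sigma_Z/4$.

\begin{theorem}[Large Markets]\label{thm:large}
Optimal revenue satisfies
\[
\lim_{\kappa\to0}\frac{\Pi^*(\kappa)}{\kappa}=\frac12 .
\]
Moreover:
\begin{enumerate}
\item[(i)] (Three recommendations suffice.) For every $\varepsilon>0$ there is a $\delta>0$ such that, for all sufficiently small $\kappa$, a recommendation policy with $s\in\{-\delta,0,\delta\}$ has a regular equilibrium with $\Pi\ge(\frac12-\varepsilon)\kappa$.
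\item[(ii)] (The price is the insider's price.) Along any sequence of policies and equilibria with $\kappa\to0$ and $\Pi/\kappa\to\frac12$, the difference $p-(\theta-\zeta)/2$ converges to zero in probability.
\end{enumerate}
\end{theorem}

An informal calculation shows where the factor of two comes from. A trader's profit $R$ satisfies the first-order condition $\E[Re^{-R}]=0$. If $R$ is small and has thin tails, this gives $\E R\approx\E R^2$. His certainty equivalent, about $\E R-\frac12\E R^2$, is then half of his expected profit.

Suppose instead that he is told to buy a small amount $\delta$. The recommendation ordinarily carries an expected excess return $m$ much larger than $\delta$, but with a small probability $\eta$ it precedes a crash of size $D$. He declines to buy more if $\eta De^{\delta D}\approx m$. The crash then costs him about $\eta e^{\delta D}\approx m/D$ in utility. When $\delta D$ is large, this is negligible next to his expected profit $\delta m$.

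In the policy of part (i), most traders are usually told to hold. In a crash or a boom, the seller sometimes sends buy and sell recommendations in nearly equal numbers, so that the order flow looks ordinary. The label is a technical device that lets us work on a grid. It either reports the rounding error of $\theta$ or announces that no advice will be given.

\subsubsection{Thin Markets}

\begin{theorem}[Thin Markets]\label{thm:thin}
There is a constant $C$ such that, for all sufficiently large $\kappa$,
\[
\log\kappa-\log\log\kappa-C\;\le\;\Pi^*(\kappa)\;\le\;\log\kappa+\tfrac12\log\log\kappa+C .
\]
The lower bound is achieved in a regular equilibrium by recommending $s=\kappa$ with probability $(1+e^{-2\kappa\theta})^{-1}$ and $s=-\kappa$ otherwise.
\end{theorem}

This signal tells a buyer, almost without error, whether the payoff is above its mean. For a wide range of order flows the price stays close to that mean. A buyer then knows the direction of the return, while a nonbuyer does not.

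\subsubsection{The Cost of Normality}

Theorems~\ref{thm:large} and~\ref{thm:thin} give the limits of $\Pi^*/\Pi^N$, and Lemma~\ref{lem:gains}(i) bounds this ratio on compact subsets of $(0,\infty)$. Together with Theorem~\ref{thm:never}, they yield the following.

\begin{corollary}[Cost of Normality]
There is a constant $C$ such that $1<\Pi^*(\kappa)/\Pi^N(\kappa)\le C$ for all $\kappa>0$. The ratio converges to $2$ both as $\kappa\to0$ and as $\kappa\to\infty$. The same statements hold if the seller is restricted to a single fee and to regular equilibria.
\end{corollary}

\section{Conclusions}\label{sec:conclusion}

A seller of financial information adds noise in order to restrain her customers' trading. Normal noise is an expensive restraint. It is never the best one, and in very large or very thin markets it gives up half of the available revenue. In a large market, a seller who can shape her errors freely loses nothing in the limit by selling her information instead of trading on it.

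Our results leave open the exact value of $\Pi^*(\kappa)$ at a given $\kappa$, and whether it is attained. We also give no rate of convergence in Theorem~\ref{thm:large}. The construction uses remote tails of the payoff distribution and requires a very large market. It relies on the seller's commitment to make errors with the announced probabilities, and it does not apply to bounded payoffs. Bounded payoffs and a supply with nonzero mean are natural next cases.

\begin{thebibliography}{99}
\bibitem[Admati and Pfleiderer(1986)]{ap86} Admati, A. R. and P. Pfleiderer (1986): ``A Monopolistic Market for Information,'' \emph{Journal of Economic Theory}, 39, 400--438.
\bibitem[Admati and Pfleiderer(1990)]{ap90} Admati, A. R. and P. Pfleiderer (1990): ``Direct and Indirect Sale of Information,'' \emph{Econometrica}, 58, 901--928.
\bibitem[Babaioff et~al.(2012)]{bkp} Babaioff, M., R. Kleinberg, and R. Paes Leme (2012): ``Optimal Mechanisms for Selling Information,'' \emph{ACM Conference on Electronic Commerce}; arXiv:1204.5519.
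\bibitem[Bergemann and Bonatti(2019)]{bb} Bergemann, D. and A. Bonatti (2019): ``Markets for Information: An Introduction,'' \emph{Annual Review of Economics}, 11, 85--107.
\bibitem[Bergemann et~al.(2018)]{bbs} Bergemann, D., A. Bonatti, and A. Smolin (2018): ``The Design and Price of Information,'' \emph{American Economic Review}, 108, 1--48.
\bibitem[Bergemann and Morris(2016)]{bm} Bergemann, D. and S. Morris (2016): ``Bayes Correlated Equilibrium and the Comparison of Information Structures in Games,'' \emph{Theoretical Economics}, 11, 487--522.
\bibitem[Bergemann and Ottaviani(2021)]{bo} Bergemann, D. and M. Ottaviani (2021): ``Information Markets and Nonmarkets,'' in \emph{Handbook of Industrial Organization}, vol.~4, chap.~8.
\bibitem[Breon-Drish(2015)]{bd} Breon-Drish, B. (2015): ``On Existence and Uniqueness of Equilibrium in a Class of Noisy Rational Expectations Models,'' \emph{Review of Economic Studies}, 82, 868--921.
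\bibitem[Cespa(2008)]{cespa} Cespa, G. (2008): ``Information Sales and Insider Trading with Long-Lived Information,'' \emph{Journal of Finance}, 63, 639--672.
\bibitem[Garc\'{\i}a and Sangiorgi(2011)]{gsang} Garc\'{\i}a, D. and F. Sangiorgi (2011): ``Information Sales and Strategic Trading,'' \emph{Review of Financial Studies}, 24, 3069--3104.
\bibitem[Garc\'{\i}a and Uro\v{s}evi\'c(2013)]{gu} Garc\'{\i}a, D. and B. Uro\v{s}evi\'c (2013): ``Noise and Aggregation of Information in Large Markets,'' \emph{Journal of Financial Markets}, 16, 526--549.
\bibitem[Grossman and Stiglitz(1980)]{gs} Grossman, S. J. and J. E. Stiglitz (1980): ``On the Impossibility of Informationally Efficient Markets,'' \emph{American Economic Review}, 70, 393--408.
\bibitem[Hellwig(1980)]{hellwig} Hellwig, M. F. (1980): ``On the Aggregation of Information in Competitive Markets,'' \emph{Journal of Economic Theory}, 22, 477--498.
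\bibitem[Kramkov and Xu(2019)]{kx} Kramkov, D. and Y. Xu (2019): ``An Optimal Transport Problem with Backward Martingale Constraints Motivated by Insider Trading,'' arXiv:1906.03309.
\bibitem[Kuwahara and Sugano(2026)]{ks} Kuwahara, K. and T. Sugano (2026): ``Selling Information with Social Learning,'' arXiv:2612.12506.
\bibitem[Kyle(1985)]{kyle} Kyle, A. S. (1985): ``Continuous Auctions and Insider Trading,'' \emph{Econometrica}, 53, 1315--1335.
\bibitem[Mirrlees(1999)]{mirrlees} Mirrlees, J. A. (1999): ``The Theory of Moral Hazard and Unobservable Behaviour: Part I,'' \emph{Review of Economic Studies}, 66, 3--21.
\bibitem[Myerson(1982)]{myerson} Myerson, R. B. (1982): ``Optimal Coordination Mechanisms in Generalized Principal--Agent Problems,'' \emph{Journal of Mathematical Economics}, 10, 67--81.
\bibitem[P\'alv\"olgyi and Venter(2016)]{pv} P\'alv\"olgyi, D. and G. Venter (2016): ``Multiple Equilibria in Noisy Rational Expectations Economies,'' working paper.
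\bibitem[Rochet and Vila(1994)]{rv} Rochet, J.-C. and J.-L. Vila (1994): ``Insider Trading without Normality,'' \emph{Review of Economic Studies}, 61, 131--152.
\end{thebibliography}

\clearpage
\appendix
\begin{center}\Large\bfseries Appendix\end{center}

\section{Proofs for the Model}\label{app:model}

\subsection{Proof of Lemma~\ref{lem:obedience}}
\begin{proof}
Observing $(\ell,s,p)$ is equivalent to observing $(\ell,s,w)$. Let $x^*=s-\kappa w$. For any other demand $x$, convexity gives $e^{-xr}\ge e^{-x^*r}-(x-x^*)re^{-x^*r}$. Taking conditional expectations and using \eqref{eq:OB} shows that $x^*$ is optimal. Average demand is $\E[s\mid\omega]-\kappa w=z$, so the market clears. Prices outside the range of $P_\ell$ never occur with label $\ell$, and we set demand to zero there. Finally, $w$ is continuous and strictly decreasing in $z$, and hence so is $p$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exp}}
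\begin{proof}
The convex function $\Lambda$ lies above an affine function. Thus $Z$ and $P$ are finite and, by dominated convergence, continuous. As a function of $\theta$, the ratio $q_w/q_0$ is proportional to $\exp\{w(\kappa\theta+\Lambda'(\theta)/\kappa)\}$, and $\kappa\theta+\Lambda'(\theta)/\kappa$ is strictly increasing. The densities $q_w$ therefore have strictly monotone likelihood ratios, so $P$ is strictly increasing.

Given $(s,w)$, the density of $\theta$ is proportional to $f(\theta,w)e^{s\theta-\Lambda(\theta)}$. Multiplying it by $e^{-(s-\kappa w)\theta}$ gives a multiple of $q_w$, whose mean is $P(w)$. This is \eqref{eq:OB}, so Lemma~\ref{lem:obedience} applies.

The formula for $A$ follows from $\E[e^{-s(\theta-p)}\mid\theta,w]=e^{\Lambda(p)-\Lambda(\theta)}$. The formula for $A_\no$ holds because the price reveals exactly $w$. The inequalities hold because, at each $w$, a buyer can copy the nonbuyer and the nonbuyer can choose $x=0$.
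\end{proof}

\section{Proofs for Normal Signals}\label{app:normal}

\subsection{Proof of Proposition~\ref{prop:normal}}
\begin{proof}
Let $m$ and $v$ be the mean and variance of $\theta$ given $p$, and let $m_i$ and $v_i$ be those given $(s_i,p)$. If $v=0$, optimal demands exist only if $r=0$ almost surely, and revenue is zero. Suppose $v>0$. Then $r\ne0$ almost surely, and existence of an optimal demand requires $v_i>0$.

The optimal demand is $x_i=(m_i-p)/v_i$, with conditional disutility $e^{-(m_i-p)^2/(2v_i)}$. Given $p$, we have $m_i\sim N(m,v-v_i)$, so this disutility has conditional mean $\sqrt{v_i/v}\;e^{-(m-p)^2/(2v)}$. The exponential factor is the nonbuyer's conditional disutility. Since $\Cov(x_i,\theta\mid p)=(v-v_i)/v_i$, the fee is
\[
\tfrac12\log(v/v_i)=\tfrac12\log\bigl(1+\Cov(\bar x_i,\theta\mid p)\bigr).
\]
Each $\bar x_i$ is an affine function of a standard normal vector that generates $(\omega,z)$. The integrability requirement in \eqref{eq:MC} makes its coefficients integrable in $i$, so the covariances integrate to $\Cov(z,\theta\mid p)$. This is zero if $p$ is constant. Otherwise,
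\[
\Cov(z,\theta\mid p)=-\kappa\Corr(z,p)\Corr(\theta,p)\le\kappa/2,
\]
because the squared correlations sum to at most one. Jensen's inequality gives $\Pi\le\frac12\log(1+\kappa/2)$.

For $\Lambda(\theta)=\kappa\theta^2/2$, Lemma~\ref{lem:exp} gives $w=\theta-\zeta$ and a linear price. Then $v=1/2$ and $v_i=1/(2+\kappa)$, so the bound is attained.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:never}}
\begin{proof}
We perturb the benchmark, show that revenue is differentiable in the perturbation, and compute its derivative.

\paragraph{The Perturbation.} Fix $a>0$. For $|\varepsilon|\le e^{-a^2/(2\kappa)}$, let $\nu$ have the nonnegative density $1+\varepsilon e^{a^2/(2\kappa)}\cos(as/\kappa)$ with respect to $N(0,\kappa)$. Then
\[
\Lambda(\theta)=\kappa\theta^2/2+\psi(\theta),\qquad \psi(\theta):=\log(1+\varepsilon\cos a\theta).
\]
Let $\Pi(\varepsilon)$ be the revenue in Lemma~\ref{lem:exp}, so that $\Pi(0)=\Pi^N(\kappa)$. We have
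\[
f(\theta,w)=\phi(\theta)\phi(w-\theta)e^{H},\qquad H:=\frac{(w-\theta)\psi'(\theta)}{\kappa}-\frac{\psi'(\theta)^2}{2\kappa^2}.
\]
Put $k=2+\kappa$ and $\lambda=(1+\kappa)/k$. Then $q_w$ is the density of $N(\lambda w,1/k)$ reweighted by $e^{H-\psi}$. Let $x$ be the unique minimizer in $A_\no(w)$, and let $q^\no_w$ be the density proportional to $f(\theta,w)e^{-x\theta}$. It is the density of $N((w-x)/2,1/2)$ reweighted by $e^H$, and by the first-order condition its mean is $P=P(w)$.

For fixed $w$, the price is smooth in $\varepsilon$, and so is $x$ by the implicit function theorem. Denote derivatives in $\varepsilon$ by dots. Then $\dot P=\Cov_{q_w}(\theta,\dot H-\dot\psi)$, and
\begin{equation}\label{eq:derivs}
\frac{\dot A}{A}=\dot\psi(P)+(\Lambda'(P)-\kappa w)\dot P+\E_{q_w}[\dot H-\dot\psi],
\qquad
\frac{\dot A_\no}{A_\no}=x\dot P+\E_{q^\no_w}\dot H .
\end{equation}

\paragraph{Differentiating under the Integral.} In this step, constants depend only on $a$ and $\kappa$, and $|\varepsilon|$ is small. Both $q_w$ and $q_w^\no$ are proportional to $\exp\{-(\theta-m)^2/(2v)+J(\theta)\}$, where $v\le1/2$, $J$ grows at most linearly, and $|J'(\theta)|\le C|\varepsilon|(1+|w|+|\theta|)$. Under such a density, integration by parts gives $\E(\theta-m)^2=v+v\,\E[(\theta-m)J'(\theta)]$. By the Cauchy--Schwarz inequality,
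\[
\bigl(\E(\theta-m)^2\bigr)^{1/2}\le1+C|\varepsilon|(1+|w|+|m|).
\]
For $q_w$ we have $m=\lambda w$, so $P=O(1+|w|)$. For $q_w^\no$ the left side is at least $|P-m|$, so $m$ and $x$ are also $O(1+|w|)$. Both densities therefore have second moments $O(1+w^2)$. Since $\dot H=O(1+|w|+|\theta|)$ and $\dot\psi$ is bounded, both expressions in \eqref{eq:derivs} are $O(1+|w|^3)$.

Since $\psi'$ is bounded, Lemma~\ref{lem:exp} gives $A\le A_\no\le\int f\,d\theta\le Ce^{-w^2/6}$. Thus $\dot A$ and $\dot A_\no$ have an integrable bound that is uniform in $\varepsilon$, and we may differentiate $\int A$ and $\int A_\no$ under the integral sign.

\paragraph{The Derivative at Zero.} At $\varepsilon=0$ we have $P=\lambda w$ and
\[
x=w-2P=-\kappa w/k=\Lambda'(P)-\kappa w,
\]
so the two terms in \eqref{eq:derivs} that contain $\dot P$ are equal. As in the proof of Proposition~\ref{prop:normal}, $A/A_\no$ is constant, and both functions are proportional to $e^{-w^2/4-x^2/4}$. This is proportional to the density of $N(0,V)$, where $V=2/(1+\kappa^2/k^2)$. Hence
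\[
\Pi'(0)=\E_{w\sim N(0,V)}\Bigl[\E_{q^\no_w}\dot H-\E_{q_w}\dot H+\E_{q_w}\cos a\theta-\cos aP\Bigr].
\]
Here $\dot H=-(a/\kappa)(w-\theta)\sin a\theta$, and the two densities are those of $N(P,1/2)$ and $N(P,1/k)$. For $\theta\sim N(P,v)$,
\[
\E\cos a\theta=e^{-a^2v/2}\cos aP,\qquad
\E\dot H=\frac a\kappa e^{-a^2v/2}\Bigl(av\cos aP-\frac wk\sin aP\Bigr).
\]
For $w\sim N(0,V)$, we have $\E\cos aP=e^{-a^2\lambda^2V/2}$ and $\E[w\sin aP]=a\lambda Ve^{-a^2\lambda^2V/2}$. Therefore
\[
e^{a^2\lambda^2V/2}\,\Pi'(0)=\frac{a^2}{\kappa}\Bigl[e^{-a^2/4}\Bigl(\frac12-\frac{\lambda V}{k}\Bigr)-e^{-a^2/(2k)}\,\frac{1-\lambda V}{k}\Bigr]+e^{-a^2/(2k)}-1 .
\]
The right side tends to $-1$ as $a\to\infty$. Choosing first $a$ large and then $\varepsilon<0$ close to zero gives $\Pi(\varepsilon)>\Pi^N(\kappa)$.
\end{proof}

\section{Proofs for Arbitrary Signals}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:gains}}
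\begin{proof}
Fix a policy and an equilibrium.

\paragraph{Aggregation.} The return $r$ is a function of $(\omega,z)$, so Jensen's inequality gives $\E e^{-\bar x_ir}\le U_i$. Hence $Y:=\int_0^1e^{-\bar x_ir}U_i^{-1}\,di$ satisfies $\E Y\le1$. By Jensen's inequality in $i$ and \eqref{eq:MC}, $Y\ge e^{S-zr}$ almost surely. Thus $S$ is finite and $\E e^{-zr}\le e^{-S}$.

\paragraph{Extreme Prices.} Fix $K>0$ and $L\ge K+1$. Almost surely,
\[
\E[e^{-x_ir}\mid s_i,p]\le\E[e^{-2r}\mid s_i,p],
\]
since otherwise the trader would gain by holding two units on the event where this fails. Multiply by $e^{-2p}$ and integrate over the event $\{x_i<2,\ p<-L\}$. With $y_i:=(2-x_i)_+$, the result is
\[
\E\bigl[e^{-2\theta}(e^{y_ir}-1);\ p<-L\bigr]\le0 .
\]
Now $e^{y_ir}-1\ge y_ir_+-\mathbf 1\{r<0\}$, and $r<0$ and $p<-L$ together imply $\theta<-L$. Therefore
\[
\E\bigl[e^{-2\theta}y_ir_+;\ p<-L\bigr]\le\E\bigl[e^{-2\theta};\ \theta<-L\bigr]=e^2\Phi(2-L).
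\]
Integrate over $i$. By \eqref{eq:MC}, $\int_0^1\E[y_i\mid\omega,z]\,di\ge2-z$. On the event $\{|z|\le1,|\theta|\le K,p<-L\}$ we have $2-z\ge1$, $r\ge1$, and $e^{-2\theta}\ge e^{-2K}$. This event thus has probability at most $e^{2K+2}\Phi(2-L)$. Reversing all signs gives the same bound for $p>L$.

\paragraph{The Three Bounds.} Let $0<\eta\le1$. If $|z|\le\eta$, $|\theta|\le K$, and $|p|\le L$, then $zr\le\eta(K+L)$. The two preceding steps give
\begin{equation}\label{eq:master}
e^{-\overline S(\kappa)}\ge e^{-\eta(K+L)}\Bigl(\Prob(|z|\le\eta)\,\Prob(|\theta|\le K)-2e^{2K+2}\Phi(2-L)\Bigr).
\end{equation}
For (i), take $\eta=K=1$ and $L$ sufficiently large given $\kappa_0$. For (ii), take $\eta=\sqrt\kappa$ and let $\kappa\to0$, then $L\to\infty$, and then $K\to\infty$. The right side of \eqref{eq:master} tends to one.

For (iii), take $K=1$, $L=2+2\sqrt{\log\kappa}$, and $\eta=1/L$. Then $\eta(K+L)\le2$, $\Phi(2-L)\le\kappa^{-2}$, and $\Prob(|z|\le\eta)\ge2\phi(1)/(\kappa L)$. For large $\kappa$, the right side of \eqref{eq:master} is therefore at least a positive constant times $1/(\kappa L)$.
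\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

The proof has five parts. The first proves the upper bound and part (ii). The second sets up a grid. The third reduces the construction of an equilibrium to two polynomial identities, and the fourth solves them. The last computes the fee.

\subsubsection{The Upper Bound}

Fix a policy and an equilibrium, and define
\[
Q:=\frac{(\theta+\zeta)^2}{4},\qquad \Delta:=\Bigl(p-\frac{\theta-\zeta}{2}\Bigr)^2 .
\]
Completing the square gives $(\zeta+p)r=Q-\Delta$. Fix $t\in(0,1)$ and put $\beta=t/(t+\kappa)$, so that $\beta\kappa=(1-\beta)t$. A nonbuyer can hold $-\beta\kappa p$. By H\"older's inequality and Lemma~\ref{lem:gains},
\[
U_\no\le\E e^{\beta\kappa pr}
=\E\Bigl[(e^{-zr})^{\beta}\bigl(e^{t(Q-\Delta)}\bigr)^{1-\beta}\Bigr]
\le e^{-\beta S}\bigl(\E e^{t(Q-\Delta)}\bigr)^{1-\beta}.
\]
Since $\Pi=S+\log U_\no$, it follows that
\begin{equation}\label{eq:holder}
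\frac{\Pi}{\kappa}\le\frac{\overline S(\kappa)+\log\E e^{t(Q-\Delta)}}{t+\kappa}.
\end{equation}
We have $\Delta\ge0$ and $\E e^{tQ}=(1-t)^{-1/2}$. Lemma~\ref{lem:gains}(ii) thus gives $\limsup_{\kappa\to0}\Pi^*(\kappa)/\kappa\le-\log(1-t)/(2t)$. Letting $t\to0$ shows that this upper limit is at most $1/2$.

Now take a sequence as in part (ii). By \eqref{eq:holder}, $\liminf\E e^{t(Q-\Delta)}\ge e^{t/2}$. For any $\eta>0$, since $Q\ge0$, we have $\E e^{tQ}-\E e^{t(Q-\Delta)}\ge(1-e^{-t\eta})\Prob(\Delta>\eta)$. Hence
\[
\limsup\Prob(\Delta>\eta)\le\frac{(1-t)^{-1/2}-e^{t/2}}{1-e^{-t\eta}} .
\]
The numerator is $O(t^2)$, so the right side vanishes as $t\to0$. This proves part (ii).

\subsubsection{The Grid}

For an even integer $n\ge4$ and $j=0,\dots,n$, let
\[
h=\sqrt{2/n},\qquad T=\frac{nh}2,\qquad v_j=jh-T,\qquad b_j=2^{-n}\binom nj,\qquad P(w)=T\tanh\frac{hw}2 .
\]

\begin{lemma}[Binomial Weights]\label{lem:weights}
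There are constants $c_n>0$ such that the weights $\pi_j:=c_nb_je^{v_j^2/2}$ satisfy $\pi_j<h\,\phi(|v_j|+h/2)$ for every $j$, and
\[
G_n:=\sum_{j=0}^n\pi_jv_j\,\E\bigl[v_j-P(v_j-\zeta)\bigr]\longrightarrow\frac12\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
Let $k=|j-n/2|$ and $u_l=(2l+1)/(n+1)$. Using $\log\frac{1-u}{1+u}\le-2u-\frac23u^3$ and $\sum_{l=0}^{k-1}(2l+1)^3\ge k^4$, we obtain
\[
\frac{b_j}{b_{n/2}}=\prod_{l=0}^{k-1}\frac{1-u_l}{1+u_l}\le\exp\Bigl(-\frac{2k^2}{n+1}-\frac{2k^4}{3(n+1)^3}\Bigr).
\]
We also have $v_j^2=2k^2/n\le2k^2/(n+1)+k/n$ and $|v_j|h/2=k/n$. Therefore
\[
\frac{b_je^{v_j^2/2}}{\phi(|v_j|+h/2)}\le\sqrt{2\pi}\,b_{n/2}\,e^{\varepsilon_n},
\qquad
\varepsilon_n:=\frac1{4n}+\max_{k\ge0}\Bigl(\frac{2k}n-\frac{2k^4}{3(n+1)^3}\Bigr)=O(n^{-1/3}).
\]
The choice $c_n=(1-1/n)\,he^{-\varepsilon_n}/(\sqrt{2\pi}\,b_{n/2})$ gives the strict inequalities.

By Stirling's formula, $b_j/h\to e^{-v^2}/\sqrt\pi$ whenever $v_j\to v$. Thus $c_n\to1/\sqrt2$ and $\pi_j/h\to\phi(v)$. Since $Th=1$, we have $|P(w)|\le|w|/2$ and $P(w)\to w/2$ locally uniformly. The bound on $\pi_j$ permits dominated convergence, which gives $G_n\to\E[\theta(\theta-(\theta-\zeta)/2)]=1/2$.
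\end{proof}

From now on $n$ is fixed. We will choose a small $\delta>0$ and then let $\kappa\to0$.

\subsubsection{The Candidate Policy}

The policy uses a finite set of \emph{states} $\xi$. Each state carries a rounded payoff $v\in h\mathbb Z$ and an index $j\in\{0,\dots,n\}$, and distinct states may carry the same pair $(v,j)$. Put
\[
m=m(\xi):=v_j-\kappa v .
\]
We seek masses $\mu_s(\xi)\ge0$ for $s\in\{-\delta,0,\delta\}$, with totals $\mu(\xi)=\sum_s\mu_s(\xi)>0$, such that
\begin{align}
&\sum_{\xi:\,v(\xi)=v}\mu(\xi)\le h\,\phi(|v|+h/2)&&\text{for all }v\in h\mathbb Z,\label{eq:feasible}\\
&\sum_s(s-\kappa m)\,\mu_s(\xi)=0&&\text{for all }\xi,\label{eq:balance}\\
&\sum_\xi\mu_s(\xi)\,\phi(w-m)\,(v-P(w))\,e^{-(s-\kappa w)v}=0&&\text{for all }s\text{ and }w.\label{eq:obey}
\end{align}

\paragraph{From Masses to an Equilibrium.} Write $\theta=v+\alpha$ with $v\in h\mathbb Z$ and $\alpha\in[-h/2,h/2)$. The seller selects each state $\xi$ that carries this $v$ with probability $\mu(\xi)/(h\phi(\theta))$, which is possible by \eqref{eq:feasible}. If a state is selected, we call her \emph{active}. The label is then $\alpha$, and each trader receives $s$ with probability $\mu_s(\xi)/\mu(\xi)$. Otherwise, the label announces that she is inactive and $s=0$.

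The pair $(\xi,s)$ occurs with probability $\mu_s(\xi)$, and given this pair, $\alpha$ is uniform. By \eqref{eq:balance}, the order flow in state $\xi$ is $w=m-\zeta$. Let the price be $\alpha+P(w)$. Then $r=v-P(w)$, and \eqref{eq:obey} is \eqref{eq:OB}.

The seller is inactive with positive probability. On that event, $w=-\zeta$ is independent of $\theta$, and $\theta$ has a density bounded by a multiple of $\phi$. Let the price be the mean of this density reweighted by $e^{\kappa w\theta}$. This price is continuous and strictly increasing in $w$, and it satisfies \eqref{eq:OB}. By Lemma~\ref{lem:obedience}, any solution of \eqref{eq:feasible}--\eqref{eq:obey} thus gives a regular equilibrium.

\paragraph{The Masses.} Let $D$ be the smallest point of $h\mathbb Z$ with $D\ge\delta^{-2}$, and take $\delta<1$ small enough that $D>T$. We use three kinds of states, with weights $N_0$, $N_+$, and $N_-$.
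\begin{enumerate}
\item[(a)] \emph{Ordinary states} $(v_j,j)$, for $0\le j\le n$, have $N_0=b_j$ and $N_\pm=(T\pm m/2)\,b_j$.
\item[(b)] \emph{Remote states} $(-D,j)$ and $(D,j)$, for $1\le j\le n-1$, have $N_0=0$ and
\[
N_+=N_-=(1-\sqrt\delta)\,2^{-n}\binom{n-2}{j-1}\frac{e^{-\delta D}}{D}.
\]
\item[(c)] \emph{Edge states} $(-T,k-1)$ and $(T,k)$, for $1\le k\le n$, have $N_0=0$. The first has $N_+=N_-=\gamma_k$ and the second has $N_+=N_-=\gamma_k'$, for numbers to be chosen below.
\end{enumerate}
Remote states are the crashes and booms that provide most of the incentives. Edge states make obedience exact. For small $\kappa$, define
\[
\mu_0=c_ne^{m^2/2}N_0,\qquad \mu_{\pm\delta}=c_ne^{m^2/2}\,\frac{\kappa N_\pm}{\delta\mp\kappa m}.
\]
Every state has $N_+-N_-=mN_0$, so \eqref{eq:balance} holds.

\paragraph{Obedience as a Polynomial Identity.} Put $y=e^{hw}$. Then
\[
e^{m^2/2}\phi(w-m)e^{\kappa wv}=\phi(w)\,y^{j-n/2},
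\qquad
v-P(w)=\frac{(T+v)-(T-v)y}{1+y}.
\]
Define $R_{v,j}(y):=y^j\,[(T+v)-(T-v)y]$. Condition \eqref{eq:obey} for $s=0$ becomes $\sum_jb_jR_{v_j,j}=0$. For $s=\pm\delta$ it becomes
\begin{equation}\label{eq:poly}
F_\pm(y):=\sum_\xi\frac{N_\pm\,e^{\mp\delta v}}{1\mp\kappa m/\delta}\,R_{v,j}(y)=0 .
\end{equation}
We have $R_{v_j,j}(y)=hy^j(j-(n-j)y)$ and $kb_k=(n-k+1)b_{k-1}$. Comparing coefficients of $y^k$ gives
\begin{equation}\label{eq:binomial}
\sum_jb_jR_{v_j,j}=0,\qquad
\sum_jv_jb_jR_{v_j,j}=h^2\sum_kkb_ky^k=2B(y),
\end{equation}
where $B(y):=2^{-n}y(1+y)^{n-1}$. In particular, the recommendation to hold is obeyed.

\subsubsection{Solving the Identities}

\begin{lemma}[Exact Obedience]\label{lem:exact}
For every sufficiently small $\delta>0$, and every $\kappa\ge0$ that is sufficiently small given $\delta$, there are positive $\gamma_k$ and $\gamma_k'$ that solve \eqref{eq:poly}. They are continuous in $\kappa$, and at $\kappa=0$ they are $O(\delta^{-1/2})$. For small $\kappa>0$, the resulting masses are nonnegative and satisfy \eqref{eq:feasible}.
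\end{lemma}

\begin{proof}
First set $\kappa=0$. Estimates for polynomials apply to each coefficient, with constants that depend only on $n$. Every $R_{v,j}$ that we use involves only the powers $y,\dots,y^n$.

By \eqref{eq:binomial}, the ordinary states contribute $\pm B+O(\delta)$ to $F_\pm$. The remote states with $v=\mp D$ contribute
\[
(1-\sqrt\delta)\,2^{-n}y(1+y)^{n-2}\,\frac{(T\mp D)-(T\pm D)y}{D}=\mp(1-\sqrt\delta)B+O(1/D),
\]
and those with $v=\pm D$ contribute $O(e^{-2\delta D})$. Since $D\ge\delta^{-2}$, these contributions add up to $\pm\sqrt\delta\,B+O(\delta)$. Write this sum as $\pm\sum_{k=1}^nd_k^\pm y^k$. The coefficients of $y,\dots,y^n$ in $B$ are positive, so for small $\delta$ every $d_k^\pm$ is positive and $O(\sqrt\delta)$.

For the edge states, $R_{-T,k-1}=-2Ty^k$ and $R_{T,k}=2Ty^k$. Hence \eqref{eq:poly} splits into one pair of equations for each $k$:
\[
e^{\delta T}\gamma_k-e^{-\delta T}\gamma_k'=\frac{d_k^+}{2T},\qquad
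e^{\delta T}\gamma_k'-e^{-\delta T}\gamma_k=\frac{d_k^-}{2T}.
\]
The unique solution is
\[
\gamma_k=\frac{e^{\delta T}d_k^++e^{-\delta T}d_k^-}{4T\sinh(2\delta T)},\qquad
\gamma_k'=\frac{e^{-\delta T}d_k^++e^{\delta T}d_k^-}{4T\sinh(2\delta T)},
\]
which is positive and $O(\delta^{-1/2})$.

Now fix $\delta$. For $\kappa>0$, \eqref{eq:poly} is still a system of $2n$ linear equations in these $2n$ unknowns, and its coefficients are continuous in $\kappa$. For small $\kappa$ it therefore has a unique solution, which is positive and continuous in $\kappa$. The ordinary weights $N_\pm$ are positive as well, because $|m|=(1-\kappa)|v_j|\le T$ in those states.

As $\kappa\to0$, the mass of ordinary state $j$ tends to $\pi_j$, and the mass of every other state tends to zero. The strict inequalities in Lemma~\ref{lem:weights} then give \eqref{eq:feasible} for small $\kappa$.
\end{proof}

\subsubsection{Completion of the Proof}

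\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $n$ and a small $\delta$, and consider the equilibrium just constructed. Since $U_i\le U_\no\le1$, revenue satisfies $\Pi\ge U_\no-U_i$. Showing the label to the nonbuyer can only lower $U_\no$, so for a lower bound we may do so. He then does exactly as well as a buyer when the seller is inactive. For the active event, define
\[
f_s(w,x):=\sum_\xi\mu_s(\xi)\,\phi(w-m)\,e^{-(x-\kappa w)(v-P(w))},\qquad f:=\sum_sf_s .
\]
Then
\begin{equation}\label{eq:fee}
\Pi\ge\int\Bigl(\min_xf(w,x)-\sum_sf_s(w,s)\Bigr)dw .
\end{equation}

\paragraph{The Nonbuyer's Position.} Since $|P(w)|<T$, the return takes both signs across ordinary states. Thus $f(w,\cdot)$ has a unique minimizer $x_\kappa(w)$. By obedience, $f_0(w,\cdot)$ is minimized at zero, so
\[
0\le f(w,0)-f(w,x_\kappa(w))\le\sum_{s\ne0}\bigl(f_s(w,0)-f_s(w,x_\kappa(w))\bigr).
\]
As $\kappa\to0$, the function $f(w,\cdot)$ converges locally uniformly to a strictly convex function with its minimum at zero. Hence $x_\kappa(w)\to0$. Because $\mu_{\pm\delta}=O(\kappa)$, the right side divided by $\kappa$ tends to zero for each $w$. It is also at most $\sum_{s\ne0}f_s(w,0)/\kappa\le C\phi(w)e^{C|w|}$, where $C$ does not depend on $\kappa$ or $w$. By dominated convergence, replacing the minimum in \eqref{eq:fee} by $f(w,0)$ changes the integral by $o(\kappa)$.

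\paragraph{The Limit of the Fee.} After this replacement, the terms with $s=0$ cancel. Dividing by $\kappa$ and using dominated convergence again gives
\[
\liminf_{\kappa\to0}\frac\Pi\kappa\ge\frac{c_n}{\delta}\sum_\xi e^{v_j^2/2}\,
\E\Bigl[(N_+-N_-)\sinh(\delta r_\xi)-(N_++N_-)\bigl(\cosh(\delta r_\xi)-1\bigr)\Bigr],
\]
where $r_\xi=v-P(v_j-\zeta)$ and the weights are evaluated at $\kappa=0$.

We estimate the right side as $\delta\to0$. Only ordinary states contribute hyperbolic sines. In these states, $N_+-N_-=v_jb_j$ and $|r_\xi|\le2T$, so the sines contribute $G_n+O(\delta^2)$. The hyperbolic cosines contribute $O(\delta)$ from ordinary states and, by Lemma~\ref{lem:exact}, $O(\sqrt\delta)$ from edge states. From remote states they contribute
\[
O\Bigl(\frac1\delta\cdot\frac{e^{-\delta D}}{D}\cdot e^{\delta(D+T)}\Bigr)=O\Bigl(\frac1{\delta D}\Bigr)=O(\delta).
\]
Thus $\liminf_{\kappa\to0}\Pi/\kappa\ge G_n-O(\sqrt\delta)$, with a constant that depends only on $n$.

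Given $\varepsilon>0$, use Lemma~\ref{lem:weights} to choose $n$ with $G_n>\frac12-\frac\varepsilon2$, and then choose $\delta$ so that the error is less than $\varepsilon/2$. This proves part (i). Together with the upper bound, it gives $\Pi^*(\kappa)/\kappa\to1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thin}}
\begin{proof}
The upper bound follows from $\Pi\le S$ and Lemma~\ref{lem:gains}(iii). For the lower bound, apply Lemma~\ref{lem:exp} with $\nu$ uniform on $\{-\kappa,\kappa\}$. This gives the signal in the theorem and $\Lambda(\theta)=\log\cosh\kappa\theta$. Below, $C$ denotes absolute constants.

By symmetry, $A$ is even and $P$ is odd. Consider $w\ge0$, so that $P(w)\ge0$, and put $d=\kappa(1-w)$ and $\tau=\tanh\kappa\theta$. Since $e^{\kappa\theta}/\cosh\kappa\theta=1+\tau$ and $\cosh\kappa P\le e^{\kappa P}$,
\[
Z(w)=\int\phi(\theta)\,\phi(w-\tau)\,(1+\tau)\,e^{-d\theta}\,d\theta,\qquad A(w)\le Z(w)\,e^{dP(w)} .
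\]

\paragraph{Moderate Order Flow.} Let $0\le w\le1$, so that $0\le d\le\kappa$ and $\phi(2)\le\phi(w-\tau)\le\phi(0)$. For $\theta\ge0$ we have $1\le1+\tau\le2$. For $\theta<0$ we have $(1+\tau)e^{-d\theta}\le2e^{(2\kappa-d)\theta}\le2e^{-d|\theta|}$. For $k=0,1$, the integral $\int_0^\infty\theta^k\phi(\theta)e^{-d\theta}d\theta$ lies between two positive constant multiples of $(1+d)^{-k-1}$. It follows that
\[
\frac1{C(1+d)}\le Z(w)\le\frac C{1+d},\qquad Z(w)P(w)\le\frac C{(1+d)^2}.
\]
Hence $P(w)\le C/(1+d)$ and $A(w)\le C/(1+d)$. Integrating gives $\int_0^1A(w)\,dw\le C\log(1+\kappa)/\kappa$.

\paragraph{Large Order Flow.} Let $w>1$, so that $d<0$. The density $q_w$ is that of $N(-d,1)$ reweighted by $\phi(w-\tau)(1+\tau)$. This weight is increasing in $\theta$ and at most one. Thus $P(w)\ge-d$ and $Z(w)\le e^{d^2/2}$. Therefore $A(w)\le e^{-d^2/2}$, and $\int_1^\infty A(w)\,dw\le C/\kappa$. Combining the two ranges gives $U_i\le C(\log\kappa)/\kappa$ for large $\kappa$.

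\paragraph{The Nonbuyer.} Let $|w|\le1/2$. For large $\kappa$, the bound on the price gives $|P(w)|\le1$. For any position $x$, we then have $x(\theta-P(w))\le0$ on at least one of the half-lines $\theta\ge1$ and $\theta\le-1$. Hence $A_\no(w)\ge\phi(3/2)\Phi(-1)$. Integrating over $|w|\le1/2$ gives the same lower bound for $U_\no$. Consequently,
\[
\Pi=\log\frac{U_\no}{U_i}\ge\log\kappa-\log\log\kappa-C .\qedhere
\]
\end{proof}

\end{document}
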